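\documentclass{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{microtype}
\usepackage{hyperref}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short entropy proof for edge-ordered Ramsey numbers of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F^<$ be an $h$-uniform hypergraph on $n$ vertices whose $m\geq1$ hyperedges are linearly ordered.
Its \emph{edge-ordered Ramsey number} $R_{\mathrm{edge}}(F^<;q)$ is the least number of vertices of an edge-ordered hypergraph that contains a monochromatic order-preserving copy of $F^<$ however its hyperedges are colored with $q$ colors.
Using hypergraph containers, Balko and Gli\v{s}i\'{c} recently bounded this number in terms of the classical Ramsey number $R_h(F;q)$.
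We give a short proof of their theorem that replaces containers with the chain rule for entropy.
The proof gives the slightly stronger estimate $R_{\mathrm{edge}}(F^<;q)\leq R_h(F;q)^{Cm\min\{m,n\}}$, where $C=C(h,q)$.
For graphs and any fixed number of colors, this is at most $2^{O(n^4)}$.
\end{abstract}

\section{Introduction}

Fix integers $h\geq2$ and $q\geq1$.
For an $h$-uniform hypergraph $F$, the \emph{Ramsey number} $R_h(F;q)$ is the least $R$ for which no $q$-coloring of the $h$-element subsets of an $R$-element set avoids a monochromatic copy of $F$.
Put $\tow_1(x)=x$ and $\tow_{k+1}(x)=2^{\tow_k(x)}$.
By the classical estimates~\cite{erdRado52,ramseyBook}, there is a constant $b=b(h,q)\geq1$ such that every $F$ on $n$ vertices satisfies
\begin{equation}\label{eq-classical}
 R_h(F;q)\leq\tow_h(bn).
\end{equation}

An \emph{edge-ordered} hypergraph $F^<$ consists of a hypergraph $F$ and a linear order of its hyperedges, and copies of $F^<$ are required to respect this order.
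The \emph{edge-ordered Ramsey number} $R_{\mathrm{edge}}(F^<;q)$ is the least $N$ for which some edge-ordered $h$-uniform hypergraph on $N$ vertices contains a monochromatic copy of $F^<$ in each of its $q$-colorings.

These numbers were introduced for graphs by Balko and Vizer~\cite{balViz20}, who showed that they are finite.
Fox and Li~\cite{foxLi20} used randomly ordered complete graphs to obtain the bound $2^{O(n^{2q-2}(\log n)^q)}$ for $n$-vertex graphs and fixed $q\geq2$.
For hypergraphs, finiteness is a consequence of a theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{hubNes19}, and Fox and Li asked for better bounds than this theorem provides.

Balko and Gli\v{s}i\'{c}~\cite{balGli26} answered this question.
For $F^<$ with $n$ vertices and $m\geq1$ hyperedges, they proved that $R_{\mathrm{edge}}(F^<;q)$ is at most each of
\begin{equation}\label{eq-BG}
 \left(2^{m^2\ln(m+1)}R_h(F;q)^{mn}\right)^C
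 \qquad\text{and}\qquad
 R_h(F;q)^{Cm^2},
\end{equation}
where $C=C(h,q)$.
They deduced the bounds $2^{O(n^4\ln n)}$ for $h=2$ and $\tow_h(O(n))$ for $h\geq3$.
Their argument follows the approach of Conlon, Dellamonica, La Fleur, R\"odl, and Schacht~\cite{inducedRamsey} to induced Ramsey numbers, and it rests on the container theorem of Saxton and Thomason~\cite{ST}.

\section{Our results}

We show that all these bounds follow from the basic properties of entropy.
The argument also removes the factor $2^{m^2\ln(m+1)}$ from~\eqref{eq-BG} and the logarithm from the bound for graphs.

\begin{theorem}
\label{thm-main}
Let $h\geq2$ and $q\geq1$ be integers.
There are positive constants $C=C(h,q)$ and $A=A(h,q)$ such that every edge-ordered $h$-uniform hypergraph $F^<$ with $n$ vertices and $m\geq1$ hyperedges satisfies
\[
 R_{\mathrm{edge}}(F^<;q)\leq R_h(F;q)^{Cmn},
 \qquad
 R_{\mathrm{edge}}(F^<;q)\leq R_h(F;q)^{Cm^2},
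\]
and
\[
 R_{\mathrm{edge}}(F^<;q)\leq
 \begin{cases}
  2^{An^4},& h=2,\\
  \tow_h(An),& h\geq3.
 \end{cases}
\]
\end{theorem}

Theorem~\ref{thm-main} contains the main theorem of~\cite{balGli26}.
For graphs and two colors, the bound of Fox and Li remains stronger.

The idea of the proof is as follows.
We order the hyperedges of a large complete hypergraph by random labels, and we suppose that every labeling has a coloring with no monochromatic copy of $F^<$.
We then expose vertices, each time revealing the labels and colors of all hyperedges that contain the exposed vertex.
This tells us almost nothing about the label of a typical remaining hyperedge.
On the other hand, hyperedges with nearly uniform labels can avoid a monochromatic $F^<$ only by being correlated.
The exposed vertices therefore keep giving information about the color of a typical hyperedge, which is impossible, as a color has entropy at most $\ln q$.
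No auxiliary hypergraph, codegree estimate, count of copies, or union bound is needed.

Two ingredients come from earlier work.
The use of labels and the pigeonhole argument over the labels in Lemma~\ref{lem-gap} are due to Balko and Gli\v{s}i\'{c}~\cite{balGli26}.
The device of conditioning on all edges that meet a growing set of vertices, together with Lemma~\ref{lem-gibbs}, was used by Kozma, Meyerovitch, Peled, and Samotij~\cite{kmps} to estimate the volume of the metric polytope.
Related conditioning arguments appear in the work of Tao~\cite{tao06}, Raghavendra and Tan~\cite{ragTan12}, and Kozma and Samotij~\cite{kozSam23}.
Our contribution is to apply this device to the Ramsey problem, by tracking the entropy of a color given its label.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\binom Wh$ denotes the family of $h$-element subsets of a set $W$.
The logarithms $\ln$ and $\log$ have bases $e$ and $2$, respectively.

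All random variables take finitely many values.
The \emph{entropy} of a random variable $Y$ with distribution $P$ is $H(Y)=-\E\ln P(Y)$.
The \emph{conditional entropy} $H(Y\mid Z)$ is the entropy of $Y$ conditioned on $Z=z$, averaged according to the distribution of $Z$.
We use the following standard facts; see~\cite[Chapter~2]{coverThomas}.
\begin{enumerate}[(a)]
\item\label{item-range} If $Y$ takes at most $k$ values, then $0\leq H(Y\mid Z)\leq H(Y)\leq\ln k$, and $H(Y)=\ln k$ if $Y$ is uniform on $k$ values.
\item\label{item-chain} The \emph{chain rule}: $H(Y_1,\dots,Y_k\mid Z)=\sum_{i=1}^kH(Y_i\mid Y_1,\dots,Y_{i-1},Z)$.
\item\label{item-monotone} If $Z'$ determines $Z$, then $H(Y\mid Z')\leq H(Y\mid Z)$.
\end{enumerate}
We also need the following form of Gibbs' inequality, which appears in~\cite{kmps}.

\begin{lemma}
\label{lem-gibbs}
Let $Y$ have distribution $P$ on a finite set, and let $Q$ be a probability distribution on the same set that is positive wherever $P$ is.
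If $P(B)=0$, then $H(Y)\leq-\E\ln Q(Y)-Q(B)$.
\end{lemma}
\begin{proof}
Summing over all $y$ with $P(y)>0$ and using $\ln t\leq t-1$, we get
\[
 H(Y)+\E\ln Q(Y)=\sum_yP(y)\ln\frac{Q(y)}{P(y)}\leq\sum_yQ(y)-1\leq-Q(B).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

Let $F^<$ have the vertex set $[n]$ and the hyperedges $f_1<\dots<f_m$, and let $v=|f_1\cup\dots\cup f_m|$.
We put
\[
 R=R_h(F;q),\qquad T=qmR^v,\qquad M=R^h(qT)^m,\qquad N=M^3,
\]
and we note that $R\geq n\geq v\geq h\geq2$.

A \emph{pattern} $x$ on a set $W$ assigns to each $e\in\binom Wh$ a pair $x_e\in[T]\times[q]$, consisting of a \emph{label} and a \emph{color}.
We call $x$ \emph{free} if there are no injection $\phi\colon[n]\to W$, color $c$, and labels $\ell_1<\dots<\ell_m$ such that
\begin{equation}\label{eq-copy}
 x_{\phi(f_i)}=(\ell_i,c)\qquad\text{for every }i\in[m].
\end{equation}
The restriction of a free pattern to a subset of $W$ is again free.

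We first show that a random free pattern on $R$ vertices has less entropy than it would have if its hyperedges were independent and their labels uniform.

\begin{lemma}
\label{lem-gap}
Let $X$ be a random free pattern on a set $W$ of size $R$, and write $X_e=(\lambda_e,\chi_e)$.
Then, for every random variable $Z$,
\[
 H(X\mid Z)\leq\sum_{e\in\binom Wh}\left(\ln T+H(\chi_e\mid\lambda_e,Z)-\frac2M\right).
\]
\end{lemma}
\begin{proof}
It suffices to treat constant $Z$, since we can condition on each value of $Z$ and average.
For $e\in\binom Wh$, define a probability distribution on $[T]\times[q]$ by
\[
 Q_e(\ell,c)=\frac1T\Pr[\chi_e=c\mid\lambda_e=\ell],
\]
where the conditional probability is taken to be $1/q$ if $\Pr[\lambda_e=\ell]=0$.
Let $Q$ be the product of the distributions $Q_e$.
It is positive on every pattern that $X$ takes with positive probability, and
\begin{equation}\label{eq-cross}
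 -\E\ln Q(X)=\sum_{e\in\binom Wh}\bigl(\ln T+H(\chi_e\mid\lambda_e)\bigr).
\end{equation}

For each label $\ell$, give every $e\in\binom Wh$ a color $c$ with $Q_e(\ell,c)\geq1/(qT)$.
As $|W|=R$, this coloring has a monochromatic copy of $F$.
There are at most $qR^v=T/m$ possibilities for the color of this copy and the images of $f_1,\dots,f_m$, so some $m$ labels $\ell_1<\dots<\ell_m$ yield the same one.
Hence there are an injection $\phi\colon[n]\to W$ and a color $c$ with $Q_{\phi(f_i)}(\ell_i,c)\geq1/(qT)$ for every $i\in[m]$.
The set $B$ of patterns satisfying~\eqref{eq-copy} for this choice thus has
\[
 Q(B)\geq(qT)^{-m}=\frac{R^h}{M}\geq\frac2M\binom Rh.
\]
Since $X$ is free, it never lies in $B$.
Lemma~\ref{lem-gibbs} and~\eqref{eq-cross} complete the proof.
\end{proof}

We now find the labeling that defines the host hypergraph.

\begin{theorem}
\label{thm-explicit}
There is a labeling $\lambda\colon\binom{[N]}h\to[T]$ such that no coloring $\chi\colon\binom{[N]}h\to[q]$ makes the pattern $(\lambda,\chi)$ free.
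\end{theorem}
\begin{proof}
Suppose otherwise, and fix one such coloring $\chi$ for every labeling $\lambda$.
Choosing $\lambda$ uniformly at random, we obtain a random free pattern on $[N]$ with entries $X_e=(\lambda_e,\chi_e)$.
For $S\subseteq[N]$, let
\[
 Z_S=(X_e:e\cap S\neq\emptyset)
\]
record the labels and colors of the hyperedges that meet $S$.

We only consider sets $S$ of size $s\leq qMR$.
Since $\ln(qT)\leq2\ln T\leq T$ and $hR\leq R^h$, every such $s$ satisfies
\begin{equation}\label{eq-small}
 sh\ln(qT)\leq M\cdot hR\cdot qT\leq M^2=\frac NM,
\end{equation}
and also $s+R\leq M^2+M\leq N$.
Let $a_s$ and $b_s$ be the averages of
\[
 H(\chi_e\mid\lambda_e,Z_S)\qquad\text{and}\qquad H(\lambda_e\mid Z_S),
\]
respectively, over all pairs of disjoint sets $S,e\subseteq[N]$ with $|S|=s$ and $|e|=h$.
By~\eqref{item-range}, we have $0\leq a_s\leq\ln q$, and by the chain rule, the average of $H(X_e\mid Z_S)$ is $a_s+b_s$.

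\smallskip
\emph{The labels stay almost uniform.}
A set $S$ of size $s$ meets at most $\frac{sh}N\binom Nh$ hyperedges, so $H(Z_S)\leq\frac1M\binom Nh$ by~\eqref{item-range} and~\eqref{eq-small}.
As $Z_S$ determines the labels of these hyperedges, \eqref{item-chain} and~\eqref{item-monotone} give
\[
 \binom Nh\ln T=H(\lambda)\leq H(Z_S)+H(\lambda\mid Z_S)\leq\frac1M\binom Nh+\sum_{e\,:\,e\cap S=\emptyset}H(\lambda_e\mid Z_S).
\]
The last sum has at most $\binom Nh$ terms, so averaging over $S$ yields
\begin{equation}\label{eq-labels}
 b_s\geq\ln T-\frac1M.
\end{equation}

\smallskip
\emph{The colors keep losing entropy.}
Put $r=R-h$ and assume that $s+r\leq qMR$.
Let $S,W\subseteq[N]$ be disjoint sets of sizes $s$ and $R$, and let $X_W$ be the restriction of the pattern to $W$.
For $e\in\binom Wh$, every other member of $\binom Wh$ meets $W\setminus e$.
Thus $Z_{S\cup(W\setminus e)}$ determines $Z_S$ and all entries of $X_W$ other than $X_e$.
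By~\eqref{item-chain}, \eqref{item-monotone}, and Lemma~\ref{lem-gap},
\begin{align*}
 \sum_{e\in\binom Wh}H\bigl(X_e\mid Z_{S\cup(W\setminus e)}\bigr)
 &\leq H(X_W\mid Z_S)\\
 &\leq\sum_{e\in\binom Wh}\left(\ln T+H(\chi_e\mid\lambda_e,Z_S)-\frac2M\right).
\end{align*}
We divide by $\binom Rh$ and average over all choices of $(S,W)$.
For a uniformly chosen triple $(S,W,e)$, the pairs $(S,e)$ and $(S\cup(W\setminus e),e)$ are uniformly distributed pairs of disjoint sets of sizes $(s,h)$ and $(s+r,h)$, respectively.
Therefore $a_{s+r}+b_{s+r}\leq\ln T+a_s-2/M$, and~\eqref{eq-labels} applied to $s+r$ gives
\[
 a_{s+r}\leq a_s-\frac1M.
\]
Using this inequality $qM$ times, starting from $s=0$, we arrive at the contradiction
\[
 0\leq a_{qMr}\leq a_0-q\leq\ln q-q<0.\qedhere
\]
\end{proof}

It remains to read off the bounds.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $\lambda$ from Theorem~\ref{thm-explicit} and order $\binom{[N]}h$ by increasing labels, with ties broken arbitrarily.
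Every $q$-coloring then admits an injection $\phi$ as in~\eqref{eq-copy}, which is a monochromatic copy of $F^<$.
Since $m\leq2^v\leq R^v$, $q\leq R^{\log q}$, and $h\leq v$, we obtain
\[
 R_{\mathrm{edge}}(F^<;q)\leq N=R^{3h}\left(q^2mR^v\right)^{3m}\leq R^{(9+6\log q)mv}.
\]
As $v\leq n$ and $v\leq hm$, the first two bounds hold with $C=h(9+6\log q)$.

Next, $m\leq n^h$ and~\eqref{eq-classical} give $\log N\leq Cn^{h+1}\tow_{h-1}(bn)$.
For $h=2$, this says that $N\leq2^{Cbn^4}$.
For $h\geq3$, we put $D=\log C+h+1$ and take another logarithm to get
\[
 \log\log N\leq Dn+\tow_{h-2}(bn)\leq\tow_{h-2}\bigl((b+D)n\bigr),
\]
because the derivative of $\tow_{h-2}$ is at least $1$ on $[1,\infty)$.
Hence $N\leq\tow_h((b+D)n)$.
\end{proof}

\paragraph{Remark.}
The proof assumes no symmetry of the random pattern, so it also applies when the copy must preserve a prescribed vertex order.
We order the vertex sets $[n]$ and $[N]$ naturally, allow only increasing injections in~\eqref{eq-copy}, and let $R$ be the Ramsey number of the vertex-ordered hypergraph $F$.
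For complete $F$, this number equals $R_h(F;q)$, and we recover the concluding remark of~\cite{balGli26}.

\end{document}
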